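\documentclass{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Motives for some genuine cusp forms of higher weight over CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a rigid Calabi--Yau threefold over $\QQ(\sqrt{-3})$ and prove that it corresponds to a Bianchi newform of weight $4$ which is genuine, that is, neither of CM type nor a twist of a base change. By splitting the cohomology of an elliptic surface over $\QQ(\zeta_8)$, we also prove that genuine cusp forms of non-parallel weight exist over CM fields.
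\end{abstract}

\maketitle

\section{Introduction}

Every classical newform of weight at least $2$ has a motive \cite{Scholl}. The same is expected of cohomological cusp forms for $\GL_2$ over a CM field, and in particular of Bianchi newforms, but here no general construction is available. The essential case is that of \emph{genuine} forms: those which are neither of CM type nor twists of a base change from the maximal totally real subfield. In weight $2$, elliptic curves supply many examples \cite{DGP}, \cite{AKT}, \cite{CN}. In higher weight, Griffiths transversality prevents the expected motives from moving in families, and even the forms are hard to find. As recalled in \cite[\S 1.1]{BCGNT}, the first one was located by a computation of Calegari and Mazur \cite[Lemma 8.11]{CM}; see \cite{RS}, \cite{RT} for later computations.

To our knowledge, two existence questions have remained open. Does any genuine Bianchi form of weight greater than $2$ have a motive? Is there any genuine form whose weight is not parallel? The nearest results are due to Cynk, Sch\"utt and van Straten \cite{CSvS}, who found a modular rigid Calabi--Yau threefold over $\QQ(\sqrt{-3})$. Its form, however, is a twist of a base change. Non-parallel weights occur there and in \cite{CoS}, \cite{DPS}, but only for Hilbert modular forms.

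We answer both questions affirmatively by constructing
\begin{enumerate}
\item a projective rigid Calabi--Yau threefold $X$ over $\QQ(\sqrt{-3})$ such that $H^3(X)$ is the Galois representation of a genuine Bianchi newform of weight $4$ (Theorem \ref{thm1});
\item an elliptic surface $Y$ over $\QQ(\zeta_8)$ with a two-dimensional summand of $H^2(Y)$ which, over a finite CM extension, is the Galois representation of a genuine cusp form of weight $2$ at half of the infinite places and weight $3$ at the others (Theorem \ref{thm2}).
\end{enumerate}
Both varieties are built from rational elliptic surfaces with four singular fibres, whose properties are recalled in Section \ref{s:ell}. The threefold is a quotient of a fibre product of the kind studied in \cite{Schoen}, \cite{S}. The surface is a cyclic base change. In both cases we split the cohomology into eigenspaces of a self-map, as in \cite{vGT} and \cite{CSvS}. The cusp forms are then produced by automorphy theorems of Allen--Khare--Thorne \cite{AKT} and Qian \cite{Q}. Section \ref{s:Galois} reduces their hypotheses to a few conditions on Frobenius traces. For each variety, these require one point count over a small prime field and one Hasse invariant.

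\section{Automorphy criteria}
\label{s:Galois}

Let $F$ be an imaginary CM field, $G_F$ its absolute Galois group and $c$ a complex conjugation. Frobenius elements are geometric, and the cyclotomic character $\varepsilon$ has Hodge--Tate weight $-1$. Galois representations $\rho$ are continuous and almost everywhere unramified, and $\bar\rho$ denotes the semisimplified reduction. We fix isomorphisms $\bar\QQ_l\cong\mathbb C$.

By a \emph{cusp form} over $F$ we mean a regular algebraic cuspidal automorphic representation $\pi$ of $\GL_2(\mathbb A_F)$. It has $l$-adic Galois representations $r_l(\pi)$ by \cite{HLTT}. We write its weight classically, as a collection of integers $k_\tau\ge2$ indexed by the embeddings $\tau$ of $F$. The weight is \emph{parallel} if all $k_\tau$ are equal.

Let $\rho:G_F\to\GL_2(\bar\QQ_l)$ be crystalline at a place $v\mid l$, with Hodge--Tate weights $m_\tau<n_\tau$ at the embeddings $\tau$ inducing $v$. It is \emph{ordinary} at $v$, of weight $k_\tau=n_\tau-m_\tau+1$, if $\rho|_{G_{F_v}}$ has a subcharacter with Hodge--Tate weights $m_\tau$. This property is preserved by duals and Tate twists. We shall test it by the following standard criterion.

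\begin{prop}\label{p:ord}
Suppose that all $m_\tau$ vanish and that the linearised Frobenius on $D_{\rm cris}(\rho|_{G_{F_v}})$ has an eigenvalue which is an $l$-adic unit. Then $\rho$ is ordinary at $v$.
\end{prop}

\begin{proof}
The slope zero part $D_0$ is non-zero, and weak admissibility gives $0\le t_H(D_0)\le t_N(D_0)=0$. Hence $D_0$ is admissible with all Hodge--Tate weights zero. As $n_\tau>0$, it has rank one and defines the required subcharacter.
\end{proof}

For $l\geq5$, we say that $\bar\rho$ has \emph{large image} if its image contains a conjugate of $\SL_2(\FF_l)$. This group is perfect, so the property survives soluble extensions of $F$. By Dickson's classification, the projective image is then $\PSL_2(k)$ or $\PGL_2(k)$ for a finite field $k$; its abelianisation has order at most $2$. If $F/\QQ$ is Galois, then a representation with large image is decomposed generic in the sense of \cite[Def.~4.3.1]{ACC}, by \cite[Lemma 2.3]{AN}.

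\begin{prop}\label{p:mod}
Let $K$ be imaginary quadratic and let $\rho:G_K\to\GL_2(\ZZ_5)$ satisfy
\begin{enumerate}
\item[1.] $\det\rho=\varepsilon^{-3}$,
\item[2.] $\rho$ is ordinary with Hodge--Tate weights $\{0,3\}$ at all places above $5$,
\item[3.] $\bar\rho$ has large image.
\end{enumerate}
Then $\rho\otimes\varepsilon\cong r_5(\pi)$ for a cusp form $\pi$ over $K$ of weight $4$ and trivial central character.
\end{prop}

\begin{proof}
We combine two results of Allen, Khare and Thorne.
\begin{itemize}
\item[(a)] Suppose that $\bar r:G_K\to\GL_2(\FF_5)$ is decomposed generic with determinant $\bar\varepsilon^{-1}$. Then there are a soluble CM extension $L/K$, linearly disjoint from any prescribed finite extension, and a modular elliptic curve $E/L$ with multiplicative reduction above $5$, such that $H^1(E_{\bar L},\FF_5)\cong\bar r|_{G_L}$ (\cite[Prop.~9.13]{AKT}; see also \cite[\S 6.1]{CN}).
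\item[(b)] Let $L$ be an imaginary CM field and let $r:G_L\to\GL_2(\bar\QQ_5)$ be ordinary above $5$ with determinant $\varepsilon^{-1}$. Suppose that $\bar r$ is decomposed generic and absolutely irreducible on $G_{L(\zeta_5)}$, and that the field cut out by its projectivisation does not contain $\zeta_5$. If $\bar r$ comes from an ordinary cusp form with trivial central character, then so does $r$, and the form has the weight of $r$ (\cite[Thm.~8.1]{AKT}).
\end{itemize}
Put $r=\rho\otimes\varepsilon$ and choose $L$ in (a) linearly disjoint from $K(\zeta_5)$. The cusp form of $E$ is ordinary because $E$ has multiplicative reduction above $5$. The Galois closure of $L(\zeta_5)/\QQ$ is soluble, so $\bar r$ has large image over it. Thus $\bar r|_{G_L}$ is decomposed generic and absolutely irreducible on $G_{L(\zeta_5)}$. Since $[L(\zeta_5):L]=4$, the field cut out by the projectivisation does not contain $\zeta_5$. By (b), the restriction $r|_{G_L}$ is automorphic. It is irreducible, so soluble descent \cite[Prop.~6.5.13]{ACC} shows that $r$ is automorphic.
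\end{proof}

\begin{prop}\label{p:pot}
Let $F/\QQ$ be Galois and let $l\ge7$ be unramified in $F$. Suppose that $\rho:G_F\to\GL_2(\bar\QQ_l)$ is ordinary at all places above $l$ and that $\bar\rho$ has large image. Then there are a finite CM extension $F'/F$, linearly disjoint from any prescribed finite extension, and a cusp form $\pi$ over $F'$ with the weight of $\rho|_{G_{F'}}$ such that $\rho|_{G_{F'}}\cong r_l(\pi)$.
\end{prop}

\begin{proof}
By \cite[Thm.~1.4]{Q}, the conclusion holds for an ordinary representation under three conditions: $\bar\rho$ is absolutely irreducible and decomposed generic; $\bar\rho(G_{F(\zeta_l)})$ is enormous; and $\bar\rho(g)$ is scalar for some $g\notin G_{F(\zeta_l)}$. The first was noted above. The second holds because finite absolutely irreducible subgroups of $\GL_2(\bar\FF_l)$ are enormous for $l\ge7$ (\cite[Lemma 3.2.3]{GN}). If the third failed, the projective image would have a cyclic quotient of order $l-1>2$.
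\end{proof}

It remains to recognise genuine forms. For $g\in\GL_2$ put
\[
\theta(g)=(\tr g)^2/\det g .
\]
This depends only on the conjugacy class of the image of $g$ in $\PGL_2$.

\begin{prop}\label{p:gen}
Suppose that $\bar\rho$ has large image, is unramified at two complex conjugate primes $\p,\p^c$ of $F$, and satisfies
\[
\theta(\bar\rho(\Frob_\p))\ne\theta(\bar\rho(\Frob_{\p^c})).
\]
Let $F'/F$ be a finite CM extension, linearly disjoint from the field cut out by $\bar\rho\oplus\bar\rho^c$. If $r_l(\pi)$ is a twist of $\rho|_{G_{F'}}$, then $\pi$ is genuine.
\end{prop}

\begin{proof}
If $\pi$ were of CM type, then $\rho$ would be reducible on a subgroup of index $2$ in $G_{F'}$. But $\bar\rho$ has large image on any such subgroup.

If $\pi$ were a twist of a base change, then $\pi^c$ would be a twist of $\pi$. By Chebotarev's theorem, $\theta\circ\rho=\theta\circ\rho^c$ on $G_{F'}$. Since $G_F$ and $G_{F'}$ have the same image under $\bar\rho\oplus\bar\rho^c$, we would get $\theta\circ\bar\rho=\theta\circ\bar\rho^c$ on $G_F$, contrary to the assumption.
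\end{proof}

\section{Elliptic surfaces and fibre products}
\label{s:ell}

Let $f:S\to\PP^1$ be a minimal elliptic surface with a section and at least one multiplicative fibre, in characteristic $0$ or $p\ge5$. Put $\V=R^1f_*\QQ_l$. If $j:U\to\PP^1$ is a dense open set over which $f$ is smooth, then $\V=j_*V$ for a geometrically irreducible local system $V$ of rank $2$. At a multiplicative fibre its monodromy is a non-trivial unipotent matrix, and the stalk of $\V$ has dimension $1$ and weight $0$. Moreover $R^2f_*\QQ_l=\QQ_l(-1)\oplus\K$, where $\K$ is the kernel of the trace map and is supported at the reducible fibres.

We shall form tensor products $N$ of $V$ with other local systems on $U$. Suppose that $N$ is tame and has no geometric invariants or coinvariants. Then the Euler characteristic formula and, over $\FF_q$, the trace formula read
\begin{align}
\dim H^1(\bar\PP^1,j_*N)&=\sum_{s\in\bar\PP^1}\operatorname{codim}N^{I_s}-2\operatorname{rank}N,\label{eq:dim}\\
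\tr\bigl(\Frob_q\mid H^1(\bar\PP^1,j_*N)\bigr)&=-\sum_{s\in\PP^1(\FF_q)}\tr(\Frob_s\mid N^{I_s}).\label{eq:tr}
\end{align}
Here $I_s$ is the inertia group at $s$, and a bar denotes base change to an algebraic closure.

Now let $S,S'$ be rational and semistable. Their fibre product over $\PP^1$ has an ordinary double point at each pair of nodes of fibres and is smooth elsewhere. Every projective small resolution is a Calabi--Yau threefold, that is, it has trivial canonical bundle and $h^1(\OO)=h^2(\OO)=0$ (see \cite{Schoen}). A Calabi--Yau threefold is \emph{rigid} if $b_3=2$.

\section{Bianchi modular rigid Calabi--Yau threefold over $\QQ(\sqrt{-3})$}

Let $K=\QQ(\omega)$, where $\omega^2+\omega+1=0$. Consider the rational elliptic surfaces over the $\nu$-line given by the cubic pencils
\begin{align*}
S:&\quad x^3+y^3+z^3=3\mu\,xyz,\qquad \mu=1+(\omega-1)\nu,\\
S':&\quad (x+y+z)(xy+yz+zx)=\nu\,xyz .
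\end{align*}
Both occur in Beauville's list \cite{B}. Their singular fibres are
\[
\begin{array}{c|ccccc}
\nu&\infty&0&1&1+\omega&9\\\hline
S&I_3&I_3&I_3&I_3&\\
S'&I_6&I_2&I_3&&I_1
\end{array}
\]
All components and nodes of these fibres, and all branches at the nodes, are defined over $K$. For instance, the $I_2$ fibre has its nodes at $(1:\omega:\omega^2)$ and $(1:\omega^2:\omega)$, and the tangent cone of the $I_1$ fibre at $(1:1:1)$ has the form $a^2+ab+b^2$. Let $W=S\times_{\PP^1}S'$.

The cyclic permutation of $x,y,z$ acts on both surfaces. Its three fixed points in $\PP^2$ are not base points of either pencil. On $S$ they are the nodes over $\nu=0$, and on $S'$ they are the nodes over $\nu=0$ and $\nu=9$. Hence it acts by a translation on every smooth fibre. It preserves each component over $\nu=0$. It moves each component of the other reducible fibres, since an invariant rational curve would contain a fixed point. Let $\sigma$ be the diagonal automorphism of $W$. Its fixed points are the six nodes over $\nu=0$.

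\begin{prop}\label{p:X}
The quotient $W/\sigma$ has a projective crepant resolution $X$ over $K$. It is a rigid Calabi--Yau threefold, and
\begin{equation}\label{eq:H3}
H^3(\bar X,\QQ_l)\cong H^1\bigl(\bar\PP^1,j_*(V\otimes V')\bigr).
\end{equation}
\end{prop}

\begin{proof}
We first resolve $W$ equivariantly. At a node $x_1x_2=y_1y_2$, the analytic local class group is $\ZZ$. The four fibre components $\{x_i=y_k=0\}$ are distinct and have classes $(-1)^{i+k}$. Each is a product of a component in $S$ with one in $S'$, and two of opposite class have one factor in common. By the description of $\sigma$, they cannot lie in the same $\sigma$-orbit.

Consider the $\sigma$-invariant divisors supported on the fibres over $0,1,\infty$. We have shown that, for each node, the local class is a non-zero linear function on this group. So we can choose an effective divisor $D$ of this kind whose class is non-zero at every node. Then
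\[
\widehat W=\operatorname{Proj}\bigoplus_{m\ge0}\OO_W(-mD)
\]
is a projective small resolution over $K$, and $\sigma$ acts on it.

Being a fibrewise translation, $\sigma$ preserves the holomorphic $3$-form. By \cite[Thm.~1.2]{BKR}, the $\langle\sigma\rangle$-Hilbert scheme $X$ of $\widehat W$ is therefore a projective crepant resolution of $\widehat W/\sigma$, and hence a Calabi--Yau threefold. The fixed locus of $\sigma$ in $\widehat W$ lies in six exceptional lines. Thus $\widehat W/\sigma$ has only points of type $\frac13(1,1,1)$ and smooth rational curves of $A_2$ singularities. The exceptional sets over them are planes, or pairs of rational ruled surfaces meeting along a section. None of the exceptional sets so far has odd cohomology, so
\[
H^3(\bar X)=H^3(\overline{\widehat W})^\sigma=\operatorname{Gr}_3H^3(\bar W)^\sigma,
\]
where $\operatorname{Gr}_3$ denotes the part of weight $3$.

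The sheaves $\V,\V'$ have neither $H^0$ nor $H^2$. The K\"unneth formula and the Leray spectral sequence for $W\to\PP^1$ therefore give an exact sequence
\[
0\to H^1(\V\otimes\V')\to H^3(\bar W)\to H^0(\K\otimes\V')\oplus H^0(\V\otimes\K').
\]
The only contribution of weight $3$ on the right is the stalk of $\K\otimes\V'$ at $1+\omega$. It has no $\sigma$-invariants: $\sigma$ permutes the three components in $S$ cyclically and translates the smooth fibre of $S'$. On the left, $\sigma$ acts trivially. Finally, $\V\otimes\V'\to j_*(V\otimes V')$ is injective with punctual cokernel of weight $2$. This proves \eqref{eq:H3}.

The irreducible self-dual local systems $V,V'$ have different singular points, so $V\otimes V'$ has no invariants or coinvariants. At each of the five singular points, the inertia invariants have codimension $2$. Hence \eqref{eq:dim} gives $b_3(X)=10-8=2$.
\end{proof}

Let $\p$ be a prime of $K$ of norm $q$ not dividing $6(8-\omega)$. The five singular points stay distinct modulo $\p$, and the fibre types do not change. Blowing up the nodes of $W$ thus gives a smooth projective model at $\p$ with an action of $\sigma$. Its third cohomology has invariant part $H^3(\bar X)$, and the proof of \eqref{eq:H3} applies equally to its special fibre. In particular, $H^3(\bar X,\QQ_l)$ is unramified at $\p$ if $\p\nmid l$, and crystalline if $\p\mid l$. By \cite{KM}, the $l$-adic and the crystalline Frobenius have the same trace $a_\p$.

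Write $a(\nu)$ and $a'(\nu)$ for the Frobenius traces on the stalks of $\V$ and $\V'$. For a smooth fibre this is $q+1$ minus the number of points. For a singular fibre it is $1$, since all of them are split. At $\nu=0,1,\infty$, Frobenius has eigenvalues $1,q$ on the inertia invariants of $V\otimes V'$. Formula \eqref{eq:tr} becomes
\begin{equation}\label{eq:ap}
a_\p=-3(1+q)-\sum_{\nu\in\FF_q\setminus\{0,1\}}a(\nu)a'(\nu).
\end{equation}
For the two primes above $13$, counting points on the cubics gives
\[
\begin{array}{l|rrrrrrrrrrr|c}
\nu&2&3&4&5&6&7&8&9&10&11&12&\sum aa'\\\hline
a'(\nu)&-4&2&2&2&-4&2&-4&1&2&-4&2&\\
a(\nu),\ \omega\equiv3&-4&5&1&5&5&-4&-4&-4&5&-4&-4&40\\
a(\nu),\ \omega\equiv9&-4&-4&5&-4&-4&-4&5&5&1&5&-4&-23
\end{array}
\]
and therefore
\begin{equation}\label{eq:13}
a_{(3-\omega)}=-82,\qquad a_{(4+\omega)}=-19 .
\end{equation}

At the inert prime $5$ we only need a congruence. For a plane cubic $\Phi=0$ over $\FF_{25}$, let $H$ be the coefficient of $(xyz)^4$ in $\Phi^4$. The number of its points is congruent to $1-H^6$ modulo $5$. Put $\delta=\omega-1$. For our two pencils we find, in characteristic $5$,
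\begin{align*}
H(\nu)&=81\mu^4-72\mu=4+2\delta\nu+\delta^2\nu^2+4\delta^3\nu^3+\delta^4\nu^4,\\
H'(\nu)&=\nu^4-12\nu^3+90\nu^2-372\nu+639=4+3\nu+3\nu^3+\nu^4 .
\end{align*}
Write $P=HH'=\sum_{i=0}^8p_i\nu^i$. Then \eqref{eq:ap} gives $a_{(5)}\equiv-1-\sum_{\nu\in\FF_{25}}P(\nu)^6$. Only the monomials $\nu^{24}$ and $\nu^{48}$ contribute to this sum. Their coefficients in $P^6=P\cdot P^5$ are $p_4^6$ and $p_8^6=\delta^{24}=1$. Since $p_4=4+\delta+2\delta^3+4\delta^4=3+2\omega$, we obtain
\begin{equation}\label{eq:5}
a_{(5)}\equiv p_4^6=N_{\FF_{25}/\FF_5}(3+2\omega)=2\pmod5 .
\end{equation}

\begin{thm}\label{thm1}
There is a genuine Bianchi newform over $\QQ(\sqrt{-3})$, of weight $4$ and trivial character, whose Galois representations are the semisimplifications of $H^3(\bar X,\QQ_l)$. At every prime $\p\nmid6(8-\omega)$ it is unramified, with Hecke eigenvalue the integer $a_\p$ of \eqref{eq:ap}.
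\end{thm}

\begin{proof}
Let $\rho$ be the representation on a stable lattice in $H^3(\bar X,\QQ_5)$. Poincar\'e duality gives $\det\rho=\varepsilon^{-3}$. The Hodge--Tate weights are $\{0,3\}$, so $\rho$ is ordinary at $5$ by \eqref{eq:5} and Proposition \ref{p:ord}.

By \eqref{eq:13}, the values of $\theta\circ\bar\rho$ at the two primes above $13$ are
\[
82^2/13^3\equiv2,\qquad 19^2/13^3\equiv3\pmod5 .
\]
The corresponding elements of $\PGL_2(\FF_5)\cong S_5$ have orders $4$ and $6$. No proper subgroup of $S_5$ contains elements of both orders. The commutator subgroup of $\bar\rho(G_K)$ therefore surjects onto $\PSL_2(\FF_5)$, so it equals $\SL_2(\FF_5)$.

Proposition \ref{p:mod} now provides a cusp form $\pi$ of weight $4$. As the two values of $\theta$ differ, Proposition \ref{p:gen} with $F'=K$ shows that $\pi$ is genuine. In the classical normalisation, the newform in $\pi$ has Galois representations $r_l(\pi)\otimes\varepsilon^{-1}$. The traces \eqref{eq:ap} are independent of $l$, so the first assertion follows from Chebotarev's theorem.

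Finally, let $\p\nmid6(8-\omega)$ and choose $l$ prime to $\p$. By \cite{V}, the Langlands parameter of $\pi_\p$, suitably normalised, has the same semisimplification as the Weil--Deligne representation of $r_l(\pi)$ at $\p$. The latter is unramified, and its two Frobenius eigenvalues have equal absolute value. This excludes a non-zero monodromy operator, so $\pi_\p$ is unramified with the stated eigenvalue.
\end{proof}

\begin{remark}
We have not determined the exponents of $2$, $\sqrt{-3}$ and $8-\omega$ in the level. For comparison with tables, \eqref{eq:ap} gives $a_{(2-\omega)}=-19$ and $a_{(3+\omega)}=-31$ at the primes above $7$.
\end{remark}

\section{Elliptic surface with non-parallel weight over $\QQ(\zeta_8)$}

Let $\zeta=\zeta_8$ and $F=\QQ(\zeta)$. We start from the following surface in Herfurtner's classification \cite{H}:
\begin{gather*}
y^2=x^3-3A(s)x+B(s),\\
A=1-6s+15s^2-12s^3,\qquad B=2-18s+72s^2-144s^3+135s^4-27s^5 .
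\end{gather*}
Here $4A^3-B^2=-27s^8(27s^2-14s+3)$. There are a fibre $I_8$ at $0$, a fibre $II$ at $\infty$, and fibres $I_1$ at the complex conjugate points
\[
s_1,s_2=\tfrac1{27}(7\pm4\sqrt{-2})\in F .
\]
Let $Y$ be the minimal elliptic surface over the $w$-line obtained by the substitution $s=s_1+w^8$, and let $\gamma$ be its automorphism $w\mapsto\zeta w$.

In characteristic $0$ and in every characteristic $p\ge5$, the singular fibres of $Y$ are $9I_8+8I_1+IV$. The singularities $A_7$ and $A_2$ of the Weierstrass model are resolved simultaneously by blow-ups. Hence $(Y,\gamma)$ has good reduction away from $6$. The Euler number is $84$, so $\chi(\OO_Y)=7$, and the regular $2$-forms have the basis
\[
\Omega_i=w^i\,\frac{dw}w\wedge\frac{dx}y,\qquad \gamma^*\Omega_i=\zeta^i\Omega_i\qquad(1\le i\le6).
\]

Let $M\subset H^2(Y)$ be the orthogonal complement of the zero section and the fibre components, and let $M_i$ be its $\zeta^i$-eigenspace under $\gamma^*$. In $l$-adic cohomology, the eigenspaces for odd $i$ are the groups $H^1(\bar\PP^1,j_*(V\otimes\mathcal L))$ on the $s$-line, where $\mathcal L$ runs through the Kummer sheaves of order $8$ attached to $s-s_1$. The inertia invariants of $V\otimes\mathcal L$ vanish at $s_1$ and $\infty$, and have codimension $1$ at $0$ and $s_2$. Thus $\dim M_i=2$ for odd $i$, by \eqref{eq:dim}.

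The forms $\Omega_i$ and their complex conjugates determine the Hodge types:
\begin{equation}\label{eq:hodge}
\begin{array}{c|cccc}
i&1&3&5&7\\\hline
\text{types}&(2,0),(1,1)&(2,0),(0,2)&(2,0),(0,2)&(1,1),(0,2)\\
\text{Hodge--Tate weights}&\{1,2\}&\{0,2\}&\{0,2\}&\{0,1\}
\end{array}
\end{equation}
Fix a primitive eighth root of unity $\xi\in\bar\QQ_{19}$, and let
\[
\rho:G_F\longrightarrow\GL_2(\QQ_{19}(\xi))
\]
be the representation on the $\xi$-eigenspace in the $19$-adic realisation of $M$. Its residue field is $\FF_{19^2}=\FF_{19}(\sqrt2)$. For odd $i$, let $\tau_i:F\to\bar\QQ_{19}$ be the embedding with $\tau_i(\zeta)^i=\xi$. By the comparison theorems, the $\tau_i$-component of $D_{\rm cris}(\rho)$ is the crystalline realisation of $M_i$. So its Hodge--Tate weights are those in \eqref{eq:hodge}.

\begin{prop}\label{p:19}
The representation $\rho$ is ordinary at both places of $F$ above $19$.
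\end{prop}

\begin{proof}
Let $Y_0$ be the reduction of $Y$ at either place. It is defined over $\FF_q$ with $q=19^2$, and $s_1$ reduces to $5$ or $11$. The Hasse invariant of the generic fibre is the coefficient of $x^{18}$ in $(x^3-3Ax+B)^9$. It equals
\[
H=84B^3-27\cdot504A^3B=8BG,\qquad G=B^2+9A^3 .
\]
The coefficients of $(s-s_1)^n=w^{8n}$ are as follows:
\[
\begin{array}{c|rrrrrrrr||rrrrrrrr}
&\multicolumn{8}{c||}{s_1=5}&\multicolumn{8}{c}{s_1=11}\\
n&0&1&2&3&4&5&6&7&0&1&2&3&4&5&6&7\\\hline
A&5&4&6&7&&&&&9&15&18&7&&&&\\
B&14&7&11&5&11&11&&&16&10&17&11&18&11&&\\
G&10&8&12&10&7&14&2&3&15&8&8&3&18&11&18&18
\end{array}
\]
Thus the coefficients of $w^{16}$ and $w^{56}$ in $BG$ are $11$ and $12$ in the first case, and $7$ and $7$ in the second. None of them vanishes.

The Cartier operator $C$ satisfies $C(\Omega_i)=C(w^iH\,dw/w)\wedge dx/y$. It retains only the terms of $w^iH$ whose exponent is divisible by $19$. As $H$ has degree $15$ in $s$, the only such exponents are $1+56$ for $i=1$ and $3+16$ for $i=3$. Hence $C$ interchanges the lines spanned by $\Omega_1$ and $\Omega_3$, and $C^2\Omega_1\ne0$. By Serre duality, the $q$-Frobenius $\phi$ is non-zero on the line in $H^2(Y_0,\OO)$ where $\gamma^*=\zeta^{-1}$.

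Each $\gamma^m\phi$ is the Frobenius endomorphism of a twist of $Y_0$. We count its fixed points by the crystalline Lefschetz formula and, modulo $19$, by Fulton's formula \cite{F}. This gives
\[
\tr\bigl((\gamma^m\phi)^*\mid H^2_{\rm cris}(Y_0)\bigr)\equiv\tr\bigl((\gamma^m\phi)^*\mid H^2(Y_0,\OO)\bigr)\pmod{19}.
\]
Multiplying by $\zeta^m$ and summing over $m\in\ZZ/8$, we see that $\phi$ has unit trace on the $\zeta^7$-eigenspace of $H^2_{\rm cris}(Y_0)$. Its eigenvalues on divisor classes are divisible by $q$. Therefore $\phi$ has a unit eigenvalue on $M_7$, at both places above $19$.

Since $19\equiv3\pmod8$, one place is induced by $\tau_5,\tau_7$ and the other by $\tau_1,\tau_3$. At the first, Proposition \ref{p:ord} applies to $\rho$ by \eqref{eq:hodge}. At the second we use $\rho^\vee\otimes\varepsilon^{-2}$, which is the $\xi^{-1}$-eigenspace by Poincar\'e duality. Its components there are $M_7$ and $M_5$, so the same proposition applies.
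\end{proof}

For the residual image we use the prime $17$, which splits completely in $F$. Modulo a prime $\p\mid17$, the point $s_1$ reduces to $3$ or $12$, and passing from $\p$ to $\p^c$ interchanges the two values. By \eqref{eq:tr},
\[
t_\p:=\tr\rho(\Frob_\p)=\sum_{s\in\FF_{17}}\chi(s-s_1)\,b(s),\qquad
b(s)=\sum_{x\in\FF_{17}}\left(\frac{x^3-3A(s)x+B(s)}{17}\right),
\]
where $\chi$ is a character of order $8$ depending on $\p$, extended by $\chi(0)=0$. The sums of Legendre symbols are
\[
\begin{array}{c|rrrrrrrrrrrrrrrrr}
s&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\\hline
b(s)&1&-2&5&-1&-4&-5&-2&3&3&-2&3&-4&-1&-3&-2&-6&0
\end{array}
\]
In terms of the primitive eighth root of unity $\eta=\chi(3)$, we obtain
\begin{equation}\label{eq:17}
\begin{array}{c|c|c|c}
s_1\bmod\p&t_\p&|t_\p|^2&|t_\p|^2\bmod19\\\hline
3&-2+2\eta+2\eta^2+4\eta^3&28\pm16\sqrt2&9\mp3\sqrt2\\
12&-10-12\eta-6\eta^2+4\eta^3&296\pm208\sqrt2&11\mp\sqrt2
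\end{array}
\end{equation}
Both Frobenius eigenvalues have absolute value $17$. Hence $\bar t_\p=17^2t_\p/\det\rho(\Frob_\p)$, and
\begin{equation}\label{eq:theta}
\theta(\rho(\Frob_\p))=|t_\p|^2/17^2 .
\end{equation}

\begin{thm}\label{thm2}
There are a finite CM extension $F'$ of $\QQ(\zeta_8)$ and a genuine cusp form $\pi$ over $F'$ such that $r_{19}(\pi)\cong\rho|_{G_{F'}}$. The weight of $\pi$ is $2$ at half of the infinite places of $F'$ and $3$ at the other half.
\end{thm}

\begin{proof}
We first show that $\bar\rho$ has large image. Let $g_1,g_2\in\GL_2(\FF_{19^2})$ be the images of Frobenius elements at a pair of complex conjugate primes above $17$, ordered as in \eqref{eq:17}. Their traces are non-zero. The discriminant of the characteristic polynomial is $(\tr g)^2(\theta(g)-4)/\theta(g)$. Since $4\cdot17^2\equiv16\pmod{19}$, this equals $|t_\p|^2(|t_\p|^2-16)$ up to a non-zero square. The norms of these two elements to $\FF_{19}$ are
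\[
6\cdot12=15\quad\text{for }g_1,\qquad 5\cdot4=1\quad\text{for }g_2 .
\]
Now $15$ is not a square modulo $19$. So $g_1$ has two fixed points on $\PP^1$, neither defined over $\FF_{19^2}$, while $g_2$ has two fixed points, both defined over $\FF_{19^2}$.

In particular, $g_1$ and $g_2$ have no common fixed point. They have no common invariant pair of points either, because an element interchanging two points has trace zero. Finally, on a group with projective image $A_4$, $S_4$ or $A_5$, the function $\theta$ only takes the values $0,1,2,4$ and $(3\pm\sqrt5)/2$. These all lie in $\FF_{19}$, whereas $\theta(g_1)$ does not. By Dickson's classification, $\bar\rho$ has large image.

By Proposition \ref{p:19}, we can now apply Proposition \ref{p:pot}. We choose $F'$ linearly disjoint from the field cut out by $\bar\rho\oplus\bar\rho^c$. By \eqref{eq:17} and \eqref{eq:theta} we have $\theta(g_1)\ne\theta(g_2)$, so the resulting form $\pi$ is genuine by Proposition \ref{p:gen}. According to \eqref{eq:hodge}, its weight is $2$ at the embeddings extending $\tau_1,\tau_7$ and $3$ at those extending $\tau_3,\tau_5$.
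\end{proof}

\begin{remark}
One expects $\rho$ to be automorphic over $\QQ(\zeta_8)$ itself. Our argument does not prove this, and it does not make the field $F'$ explicit.
\end{remark}

\end{document}
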